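# Stone duality without interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bice showed that ∪-bases of locally compact sober spaces are dual to ∨-semilattices carrying a relation ≺ that satisfies five first-order axioms. We keep only two of them, auxiliarity and distributivity. We prove that the resulting spectra are exactly the LCS-complete spaces, that is, the $G_\delta$ subspaces of locally compact sober spaces. This extends the duality to a class containing all completely metrizable, Čech-complete and quasi-Polish spaces. The extension is optimal: no first-order theory whose models satisfy the prime filter theorem has any other spectra.

## 1. Introduction

### Definitions

A **≺-semilattice** is a ∨-semilattice $S$ with least element $0$ and a relation $\prec$ that is *auxiliary*:
$$p\le p'\prec q'\le q\ \Rightarrow\ p\prec q\ \Rightarrow\ p\le q .$$
An *ideal* is a down-set containing $0$ and closed under $\vee$. A *prime up-set* is the complement of an ideal. A *filter* is a nonempty down-directed up-set. A filter $F$ is *round* if for each $p\in F$ there is $r\in F$ with $r\prec p$.

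A *point* of $S$ is a round filter that is a prime up-set. The **spectrum** $\widehat S$ is the space of points, with basic open sets $\widehat S_p=\{P:p\in P\}$.

Following Bice [1], call $S$ **distributive** if
$$p'\prec p\prec s\vee t\ \Rightarrow\ \exists s'\prec s\ \exists t'\prec t\ \ (p'\le s'\vee t'\le p).$$
By [1, Theorem 2.4], every distributive ≺-semilattice satisfies the prime filter theorem:

**(PF)** If a round filter $F$ is disjoint from an ideal $I$, then some point contains $F$ and is disjoint from $I$.

A *∪-basis* of a space is a basis closed under finite unions, including the empty union. We write $\Subset$ for the way-below relation on open sets. A space is **LCS-complete** if it is homeomorphic to a $G_\delta$ subspace of a locally compact sober space. Such spaces are sober, and they include all Čech-complete spaces and all quasi-Polish spaces [2].

### Previous results

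Bice's main theorem [1, Theorem 2.14] unifies dualities of Grätzer, Hofmann–Lawson [8] and Jung–Sünderhauf [9]. It says that ∪-bases of locally compact sober spaces, equipped with $\Subset$, are dual to the distributive ≺-semilattices satisfying three further axioms:

- *Interpolation:* if $p\prec q$, then $p\prec r\prec q$ for some $r$.
- *Approximation:* if every $r\prec p$ satisfies $r\prec q$, then $p\le q$.
- *Preservation of joins:* if $p'\prec p$ and $q'\prec q$, then $p'\vee q'\prec p\vee q$. We include the nullary case $0\prec0$.

Kawai [10] gave a predicative duality of this kind for locally compact locales, without the approximation axiom. Van Gool [6] and Kurz, Moshier and Jung [12] treat stably compact and compact ordered spaces. All these dualities use interpolation and stay within local compactness.

Beyond local compactness, the closest results I know are the following.

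- De Brecht, Pauly and Schröder [3] showed that the spaces of ideals of *countable* transitive relations are exactly the quasi-Polish spaces. The idea of dropping interpolation comes from their theorem.
- De Brecht, Goubault-Larrecq, Jia and Lyu [2, Theorem 11.1] showed that LCS-complete spaces are dual to certain countably generated quotients of continuous frames. That description is not first-order, and it presupposes the ambient locally compact space.

### New results

**Theorem A.** For a topological space $X$, the following are equivalent.

(a) $X$ is LCS-complete.

(b) $X\cong\widehat S$ for a distributive ≺-semilattice $S$.

(c) $X\cong\widehat S$ for a ≺-semilattice $S$ such that some nonprincipal ultrapower $S^{\mathbb N}/\mathcal U$ satisfies (PF).

In (b), one can take $S$ to be a distributive lattice of cardinality at most $\operatorname{weight}(X)+\aleph_0$, with $\prec$ preserving joins.

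Since the second countable LCS-complete spaces are the quasi-Polish spaces [2, Theorem 9.5], these are exactly the spectra of countable distributive ≺-semilattices. By Łoś's theorem, condition (c) also shows that no other choice of first-order axioms can go further.

**Corollary B.** Let $T$ be a first-order theory in any language containing $\vee,0,\prec$. If all models of $T$ are ≺-semilattices satisfying (PF), then all their spectra are LCS-complete.

**Theorem C.** With the relational morphisms of Section 4, distributive ≺-semilattices form a category equivalent to that of LCS-complete spaces and continuous partial maps with open domain. Total morphisms correspond to total maps.

Theorem D in Section 4 extends the duality at the level of bases and contains Bice's theorem as its interpolative case. In general, $S$ indexes a ∪-basis of $\widehat S$ with repetitions. Section 5 shows that, under the continuum hypothesis, repetitions cannot always be avoided.

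The implication (b)⇒(c) follows from Łoś's theorem and Bice's prime filter theorem. Section 2 proves (a)⇒(b). The main work is (c)⇒(a), in Section 3.

## 2. Every LCS-complete space is a spectrum

Let $X=\bigcap_nG_n$, where $G_0\supseteq G_1\supseteq\cdots$ are open in a locally compact sober space $Y$. Let $S$ be the distributive lattice of increasing, eventually constant sequences $p=(p_n)_{n\ge0}$ of open subsets of $Y$, ordered pointwise.

Write $\langle U,n\rangle$ for the sequence that is empty before position $n$ and equals $U$ from then on. Every $p$ is a finite join of elements $\langle p_n,n\rangle$. Define $p\prec q$ to mean that $p$ lies below a finite join of elements
$$\langle U,n+1\rangle\quad\text{with}\quad U\Subset q_n\cap G_n .$$
This relation is auxiliary and preserves joins.

**Distributivity.** If $U\Subset(s_n\cup t_n)\cap G_n$, local compactness gives $U\subseteq U'\cup U''$ with $U'\Subset s_n\cap G_n$ and $U''\Subset t_n\cap G_n$. So $p\prec s\vee t$ implies $p\le s'\vee t'$ for some $s'\prec s$ and $t'\prec t$. Then $p=(p\wedge s')\vee(p\wedge t')$, which proves distributivity.

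**The spectrum.** For $x\in X$, the set $P_x=\{p:x\in\bigcup_np_n\}$ is a point; its roundness follows from local compactness.

Conversely, let $P$ be a point and put $F_n=\{U:\langle U,n\rangle\in P\}$. Clearly $F_{n+1}\subseteq F_n$. Let $U\in F_n$. By roundness and primeness, $P$ contains some $\langle V,m+1\rangle$ with $V\Subset\langle U,n\rangle_m\cap G_m$. Since $V\neq\emptyset$, we have $m\ge n$. Therefore
$$V\in F_{n+1}\quad\text{and}\quad V\Subset U\cap G_n .$$

It follows that all the $F_n$ equal one set $F$. This $F$ is a prime filter of open sets, is round for $\Subset$, and contains every $G_n$. Being round and prime, it is completely prime. By sobriety it is the neighbourhood filter of a unique $x\in Y$, and $x\in X$. Primeness of $P$ gives $P=P_x$.

Under the bijection $x\mapsto P_x$, the set $\widehat S_p$ corresponds to $X\cap\bigcup_np_n$. Hence $X\cong\widehat S$.

**Cardinality.** Let $\kappa=\operatorname{weight}(X)+\aleph_0$. Any union of open subsets of $X$ is the union of at most $\kappa$ of them. Applying the Löwenheim–Skolem theorem countably many times, we obtain an elementary sublattice $(S',\prec)$ of size at most $\kappa$ such that $\{\widehat S_p:p\in S'\}$ is a basis and
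$$\widehat S_p\cap\widehat S_q=\bigcup\{\widehat S_r:r\in S',\ r\prec p,q\}\qquad(p,q\in S').$$
Then $P\mapsto P\cap S'$ embeds $\widehat S$ in $\widehat{S'}$. To see that it is onto, take $P'\in\widehat{S'}$ and apply (PF) in $S$ to the filter generated by $P'$ and the ideal generated by $S'\setminus P'$.

This proves (a)⇒(b) and the last sentence of Theorem A. ∎

## 3. Every spectrum is LCS-complete

Fix $S$ as in (c). Roundness imposes one condition for each element of $S$, so there may be uncountably many. We must construct a locally compact sober space in which countably many open conditions enforce all of them.

Throughout this section, $A,A',A_0$ denote nonempty finite sets, except that a set appearing as the first term of $A\cup\{a\}$ may be empty. Write $A'\sqsubseteq A$ if each element of $A$ lies above some element of $A'$.

### 3.1 A uniform bound on splitting

For $d\ge1$, write $r\prec^du$ if there is a chain $r=u_d\prec\cdots\prec u_0=u$. Let $I_d(A)$ be the ideal generated by
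$$\{r: r\prec^du\text{ for some lower bound }u\text{ of }A\}.$$
These ideals decrease as $d$ increases. Every point containing $A$ meets every $I_d(A)$.

**Lemma 1.** For every $d$ there is $D$ such that
$$r\prec^Du\le s\vee t\ \Rightarrow\ r\in I_d(\{u,s\})\vee I_d(\{u,t\}).$$

*Proof.* Otherwise, for each $D$ choose $s^D,t^D$ and a chain $s^D\vee t^D\ge u_0^D\succ\cdots\succ u_D^D$ whose last term lies outside the corresponding ideal. Then all its terms lie outside that ideal.

In the ultrapower these choices define elements $s,t$ and an infinite chain $s\vee t\ge u_0\succ u_1\succ\cdots$. Let $J=I_d(\{u_0,s\})\vee I_d(\{u_0,t\})$, computed in the ultrapower. For fixed $i$ and $m$, the statement that $u_i$ lies below a join of $m$ of the specified generators of $J$ is first-order. By Łoś's theorem, no $u_i$ belongs to $J$.

The chain generates a round filter, so (PF) gives a point containing $u_0$ and missing $J$. But this point contains $s$ or $t$, so it meets $J$. This is a contradiction. ∎

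Put $d_0=1$. Choose $d_{e+1}\ge d_e$ by applying Lemma 1 to $d_e$, and set $\rho_e=I_{d_e}$. These operators have the following properties.

**(R1)** If $A'\sqsubseteq A$ and $e'\ge e$, then $\rho_{e'}(A')\subseteq\rho_e(A)$. Every element of $\rho_e(A)$ is a lower bound of $A$.

**(R2)** $\rho_{e+1}(A\cup\{s\vee t\})\subseteq\rho_e(A\cup\{s\})\vee\rho_e(A\cup\{t\})$.

**(R3)** A nonempty prime up-set $P$ is a point if and only if it meets $\rho_0(A)$ for all $A\subseteq P$. In that case it meets $\rho_e(A)$ for all $e$ and all $A\subseteq P$.

Two obstacles remain. Each splitting in (R2) loses one unit of $e$. We will absorb this loss by taking $e=\lfloor K\theta\rfloor$, where $K$ is large and $\theta$ is a real parameter. Also, $\rho_e(A)$ need not be principal, so it need not define a compact set. We handle this by iterating the ideal completion.

### 3.2 Iterated ideals

Let $S_0=S$, and let $S_{k+1}$ be the ∨-semilattice of ideals of $S_k$. Identify each element of $S_k$ with its principal ideal, and put $S_\infty=\bigcup_kS_k$. Thus, for $b\in S_k$ and $a\in S_{k+1}$, the statements $b\le a$ and $b\in a$ mean the same thing.

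Repeated use of the formula for the join of two ideals gives the following fact.

**(J)** If $b\in S_k$ and $b\le a_1\vee a_2$ in $S_\infty$, then $b\le b_1\vee b_2$ for some $b_i\in S_k$ with $b_i\le a_i$.

For $j\ge1$ and $A\subseteq S_k$, define $c_e^j(A)\in S_{k+j}$ by recursion on $k$.

- If $A\subseteq S_0$, let $c_e^j(A)=\rho_e(A)\in S_1\subseteq S_j$.
- If $A\subseteq S_{k+1}$, let $c_e^j(A)$ be the ideal of $S_{k+j}$ generated by
$$\{c_e^j(A'):A'\subseteq S_k,\ A'\sqsubseteq A\}.$$

At each stage $c_e^j$ is monotone for $\sqsubseteq$. The displayed family is directed, because the members of $A$ are ideals. If already $A\subseteq S_k$, its largest member is the previously defined $c_e^j(A)$. So the definition does not depend on the choice of $k$.

**Lemma 2.**

(i) If $A'\sqsubseteq A$ and $e'\ge e$, then $c_{e'}^j(A')\le c_e^j(A)$. Also $c_e^j(A)\le a$ for all $a\in A$.

(ii) $c_{e+1}^j(A\cup\{a\vee b\})\le c_e^j(A\cup\{a\})\vee c_e^j(A\cup\{b\})$.

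(iii) $c_{e'}^i(\{c_e^j(A)\})\le c_{e'}^{i+j}(A)$ for all $e,e'$.

(iv) If $b\in S_j$ and $b\le c_e^j(A)$, then $b\le\rho_e(A_0)$ for some $A_0\subseteq S$ with $A_0\sqsubseteq A$.

*Proof.* We use induction on a level $k$ containing the arguments of $c$. Part (i) follows directly from (R1) and the recursion.

(ii) The base case is (R2). At level $k+1$, both sides are ideals of $S_{k+j}$. Consider a generator $c_{e+1}^j(A')$ of the left side. Some element of $A'$ lies below $a'\vee b'$, where $a',b'\in S_k$, $a'\le a$ and $b'\le b$. Hence
$$c_{e+1}^j(A')\le c_{e+1}^j(A'\cup\{a'\vee b'\})\le c_e^j(A'\cup\{a'\})\vee c_e^j(A'\cup\{b'\}).$$
By (i), this lies below the right side.

(iii) If $A\subseteq S$, the left side is the ideal of $S_i$ generated by elements $\rho_{e'}(A')$ with $A'\sqsubseteq\{\rho_e(A)\}\sqsubseteq A$. They all lie below the right side, which is $\rho_{e'}(A)\in S_i$.

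If $A\subseteq S_{k+1}$, both sides are ideals of $S_{k+j+i}$. By directedness and (i), each generator of the left side lies below $c_{e'}^i(\{c_e^j(A')\})$ for some $A'\subseteq S_k$ with $A'\sqsubseteq A$. By induction, this is at most $c_{e'}^{i+j}(A')$, which is a generator of the right side.

(iv) The base case is trivial. If $A\subseteq S_{k+1}$, then $b\in S_{k+j}$. Directedness gives $b\le c_e^j(A')$ for some $A'\subseteq S_k$ with $A'\sqsubseteq A$, and induction applies. ∎

### 3.3 The ambient space

Let $Z_k$ be the set of up-closures in $S_\infty$ of nonempty prime up-sets of $S_k$. By (J), these are prime up-sets of $S_\infty$, and $Z_0\subseteq Z_1\subseteq\cdots$. Define
$$W=\{(m,K,z,t):\ m,K\in\mathbb N,\ m\le K,\ z\in Z_{K-m},\ 0<t<1\}.$$
The coordinate $m$ plays a role similar to the level in the stratified spaces of [11, Lemma 3.1].

A **code** is a tuple $\alpha=(n,N,A,M,\theta)$, where $0\le n\le N<M$ are integers, $A\subseteq S_{N-n}$, and $0<\theta<1$. For $K>N$ put
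$$\alpha_K=c^{K-N}_{\lfloor K\theta\rfloor}(A)\in S_{K-n}.$$
If $A\subseteq S$, then $\alpha_K$ is simply $\rho_{\lfloor K\theta\rfloor}(A)$.

Let $B(\alpha)$ be the set of $(m,K,z,t)\in W$ such that $m\ge n$, $t>\theta$, and
$$\big(K=N\text{ and }A\subseteq z\big)\quad\text{or}\quad\big(K\ge M\text{ and }\alpha_K\in z\big).$$
Define $Q(\alpha)$ in the same way, with $t\ge\theta$ in place of $t>\theta$. Parts (i) and (iii) of Lemma 2 give, respectively:

**(B1)** If $\alpha'=(n',N,A',M',\theta')$ is a code with $n'\ge n$, $A'\sqsubseteq A$, $M'\ge M$ and $\theta'\ge\theta$, then $B(\alpha')\subseteq B(\alpha)$. If moreover $\theta'>\theta$, then $Q(\alpha')\subseteq B(\alpha)$.

**(B2)** For $K\ge M$, the code $\alpha^K=(n,K,\{\alpha_K\},K+1,\theta)$ satisfies $B(\alpha^K)\subseteq B(\alpha)$ and $Q(\alpha^K)\subseteq Q(\alpha)$.

A code is *centred* at $y=(m,K,z,t)$ if it has the form $(m,K,A,M,\theta)$ with $A\subseteq z$ and $\theta<t$. Such codes exist. By (B1), their sets form a down-directed family, all of whose members contain $y$.

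Every $B(\alpha)$ containing $y$ contains a member of this family. Indeed, by (B2) we may assume that $K=N$. Since $z\in Z_{K-m}$, there is $A'\subseteq z\cap S_{K-m}$ with $A'\sqsubseteq A$, and (B1) applies.

Consequently the sets $B(\alpha)$ form a basis for a topology on $W$, and the codes centred at $y$ give a neighbourhood basis at $y$.

**Lemma 3.** Every $Q(\alpha)$ is compact. Hence $W$ is locally compact.

*Proof.* Let $\alpha=(n,N,A,M,\theta)$ and let $\mathcal V$ be an open cover of $Q(\alpha)$. Call $A'\subseteq S_{N-n}$ *small* if finitely many members of $\mathcal V$ cover $B(n,N,A',M',\theta')$ for some $M'>N$ and $0<\theta'<\theta$. Small sets have three properties.

1. If $A''\sqsubseteq A'$ and $A'$ is small, then $A''$ is small. This follows from (B1).
2. The set $\{0\}$ is small, because its codes define the empty set.
3. If $A'\cup\{a\}$ and $A'\cup\{b\}$ are small, then so is $A'\cup\{a\vee b\}$.

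To prove 3, choose $M',\theta'$ that work for both sets. Take $\theta'<\theta''<\theta$ and $M''\ge M'$ with $M''(\theta''-\theta')\ge1$. For $K\ge M''$ we have $\lfloor K\theta''\rfloor\ge\lfloor K\theta'\rfloor+1$. Lemma 2(ii) and primeness of the sets $z$ now give
$$B(n,N,A'\cup\{a\vee b\},M'',\theta'')\subseteq B(n,N,A'\cup\{a\},M',\theta')\cup B(n,N,A'\cup\{b\},M',\theta').$$

Suppose that $A$ is not small. By Zorn's lemma, extend $A$ to a maximal $z_0\subseteq S_{N-n}$ with no small finite subset. Properties 1–3 show that $z_0$ is a prime up-set. Let $z\in Z_{N-n}$ be its up-closure.

The point $(n,N,z,\theta)$ belongs to $Q(\alpha)$, hence to a member of $\mathcal V$. That member contains the set of a code centred at this point. This exhibits a small subset of $z_0$, a contradiction.

So $A$ is small. Thus, for some $M'$, finitely many members of $\mathcal V$ cover all points of $Q(\alpha)$ whose second coordinate is $N$ or at least $M'$. For each of the finitely many $K$ with $M\le K<M'$, apply the same argument to $\alpha^K$. It gives a finite cover of the points of $Q(\alpha)$ with second coordinate $K$. Hence $Q(\alpha)$ is compact.

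Finally, let $\alpha$ be centred at $y=(m,K,z,t)$. Obtain $\alpha'$ by raising $\theta$ to a number strictly between $\theta$ and $t$. Then $y\in B(\alpha')\subseteq Q(\alpha')\subseteq B(\alpha)$. ∎

Let $Y$ be the sobrification of $W$. Its points are the irreducible closed sets $C\subseteq W$, and its open sets are $\Diamond U=\{C:C\cap U\ne\emptyset\}$ for $U$ open in $W$. It has the same open set lattice as $W$, so it is core compact and sober. It is therefore locally compact [7, Theorem 8.3.10].

The sets
$$G_i=\{(m,K,z,t)\in W:m\ge i,\ t>1-2^{-i}\}$$
are open in $W$. The next proposition completes the proof of Theorem A.

### 3.4 Identifying the spectrum

**Proposition 4.** $\widehat S$ is homeomorphic to the subspace $\bigcap_i\Diamond G_i$ of $Y$.

*Proof.* **The embedding.** Let $P\in\widehat S$, and let ${\uparrow}P\in Z_0$ be its up-closure in $S_\infty$. For all $j,e$ and $A\subseteq S_\infty$,
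$$A\subseteq{\uparrow}P\iff c_e^j(A)\in{\uparrow}P .$$
The backward implication follows from Lemma 2(i). For the forward implication, choose $A_0\subseteq P$ with $A_0\sqsubseteq A$. By (R3), $P$ contains an element below $\rho_e(A_0)\le c_e^j(A)$.

Put $y_i=(i,i,{\uparrow}P,1-2^{-i-1})\in G_i$, and let $\alpha=(n,N,A,M,\theta)$. If $A\subseteq{\uparrow}P$, then $B(\alpha)$ contains $y_i$ for all large $i$. Otherwise it contains no $y_i$. Thus the closure $C_P$ of $\{y_i:i\in\mathbb N\}$ is irreducible and meets every $G_i$, and
$$C_P\cap B(\alpha)\ne\emptyset\iff A\subseteq{\uparrow}P.\tag{1}$$

The right side of (1) defines an open subset of $\widehat S$. For $A=\{p\}\subseteq S$, this subset is $\widehat S_p$. Hence $P\mapsto C_P$ is a topological embedding.

**Surjectivity.** Let $C$ be an irreducible closed set meeting every $G_i$. Call a code $\alpha$ *active* if $B(\alpha)$ meets $C$, and call a point of $C\cap B(\alpha)$ a *witness* for $\alpha$. By irreducibility, finitely many active codes have a common witness $(m,K,z,t)$ with $m$, and hence $K$, as large as we wish, and with $t$ as close to $1$ as we wish.

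*Step 1. If $\alpha=(n,N,A,M,\theta)$ is active, then $(N,N,A_0,M,\theta)$ is active for some $A_0\subseteq S$ with $A_0\sqsubseteq A$.*

Take a witness with $m>N$. Then $K>N$, so $K\ge M$ and $\alpha_K\in z$. Since $z\in Z_{K-m}$, some $b\in z\cap S_{K-N}$ lies below $\alpha_K$. Lemma 2(iv) gives $A_0\subseteq S$ with $A_0\sqsubseteq A$ and $b\le\rho_{\lfloor K\theta\rfloor}(A_0)$. The same point is then a witness for $(N,N,A_0,M,\theta)$.

*Step 2. If $(N,N,A,M,\theta)$ is active and $0<\theta'<1$, then $(K,K,\{r\},K+1,\theta')$ is active for some $K$ and some $r\in\rho_0(A)$.*

Here $A\subseteq S$. Take a witness with $m>N$ and $t>\theta'$. Then $\rho_0(A)\in z$, and $\rho_0(A)\in S_1\subseteq S_{K-N}$. So $(N,K,\{\rho_0(A)\},K+1,\theta')$ is an active code. Apply Step 1 to it, and then (B1).

*Step 3. If one code $(N,N,A,M,\theta)$ is active, then every code $(n',N',A,M',\theta')$ with the same $A$ is active.*

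Take $K$ and $r$ from Step 2 for this $\theta'$. Choose a witness $(m,K',z,t)$ for $(K,K,\{r\},K+1,\theta')$ with $m>\max(K,M')$. Since $\{r\}\sqsubseteq A$, we have $\rho_{\lfloor K'\theta'\rfloor}(A)\in z$. So this point is a witness for the required code.

Call $A\subseteq S$ *good* if all codes with third entry $A$ are active. Steps 1 and 3, together with (B1), give
$$(n,N,A,M,\theta)\text{ is active}\iff A_0\sqsubseteq A\text{ for some good }A_0.\tag{2}$$

*Step 4. The set $P=\{p\in S:\{p\}\text{ is good}\}$ is a point, and its nonempty finite subsets are exactly the good sets.*

By (2), if $A_0$ is good and $A_0\sqsubseteq A\subseteq S$, then $A$ is good. So $P$ is an up-set. It is nonempty because some code is active, and clearly $0\notin P$.

Suppose $A$ and $A'$ are good. A common witness $(m,K,z,t)$ for codes with these two sets satisfies $A\cup A'\subseteq z$, by Lemma 2(i). A code centred at this witness with third entry $A\cup A'$ is then active. By (2), $A\cup A'$ is good. This proves the assertion about finite subsets.

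Suppose $p\vee q\in P$. Take a witness for $(0,0,\{p\vee q\},4,\tfrac12)$ with $m\ge4$. By (R2), it is a witness for $(0,0,\{p\},4,\tfrac14)$ or for $(0,0,\{q\},4,\tfrac14)$. By Step 3, $p\in P$ or $q\in P$. Thus $P$ is prime.

Finally, Steps 2 and 3 show that $P$ meets $\rho_0(A)$ for every $A\subseteq P$. By (R3), $P$ is a point.

By Step 4 and (2), a code with third entry $A$ is active exactly when $A\subseteq{\uparrow}P$. By (1), the closed sets $C$ and $C_P$ meet the same basic open sets. Hence $C=C_P$. ∎

## 4. The duality

In this section all ≺-semilattices are distributive. For $p\in S$ and $U\subseteq S$, write $p\lhd U$ if every infinite sequence $p=p_0\succ p_1\succ\cdots$ has a term in the ideal generated by $U$.

**Lemma 5.** $p\lhd U$ if and only if $\widehat S_p\subseteq\bigcup_{u\in U}\widehat S_u$.

*Proof.* A point containing $p$ and missing $U$ also misses the ideal generated by $U$. By roundness it contains a descending sequence starting at $p$. Conversely, a descending sequence that avoids this ideal generates a round filter disjoint from it, and (PF) applies. ∎

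Under interpolation, $p\lhd U$ says exactly that every $q\prec p$ belongs to the ideal generated by $U$. In general it is a well-foundedness condition.

### Morphisms

We define morphisms in the manner of formal topology [4]. For $R\subseteq S\times S'$, write $R^-p'=\{p:pRp'\}$. Call $R$ a **morphism** if:

1. $p\lhd R^-p'$ implies $pRp'$;
2. $pRp'$ and $p'\le q'$ imply $pRq'$;
3. $pR0$ implies $p\lhd\emptyset$, and $pR(p'\vee q')$ implies $p\lhd R^-p'\cup R^-q'$;
4. $pRp'$ and $pRq'$ imply $p\lhd\bigcup\{R^-r':r'\prec p',q'\}$.

Call $R$ *total* if $p\lhd\bigcup_{p'}R^-p'$ for all $p$. The identity relates $p$ to $q$ when $p\lhd\{q\}$. The composite of $R$ and $R'$ relates $p$ to $p''$ when $p\lhd\{q:\exists q'\ (qRq'\text{ and }q'R'p'')\}$.

**Proof of Theorem C.** For a continuous partial map $f:\widehat S\to\widehat{S'}$ with open domain, define
$$p\,R_f\,p'\iff\widehat S_p\subseteq f^{-1}(\widehat{S'}_{p'}).$$
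By Lemma 5, $R_f$ is a morphism. It determines every $f^{-1}(\widehat{S'}_{p'})$, and hence determines $f$.

Conversely, given a morphism $R$, put $f(P)=\{p':\exists p\in P\ (pRp')\}$ whenever this set is nonempty. By conditions 2 and 3 and Lemma 5, $f(P)$ is a prime up-set. By condition 1, each $R^-p'$ is a down-set. So for $p',q'\in f(P)$, a single $p\in P$ is related to both, and condition 4 gives $r'\in f(P)$ with $r'\prec p',q'$. Thus $f(P)$ is a point. Moreover,
$$f^{-1}(\widehat{S'}_{p'})=\bigcup_{pRp'}\widehat S_p .$$
So $f$ is continuous with open domain, and $R=R_f$ by condition 1.

By Lemma 5, the bijection $f\mapsto R_f$ respects identities, composites and totality. The spectrum is therefore a full and faithful functor. By Theorem A, its essential image is the class of LCS-complete spaces. ∎

### Bases

Call $S$ **separated** if, whenever $p\not\le q$, there is $r\prec p$ with $r\not\le q$. This is a first-order condition.

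A **complete ∪-basis** of a space is a ∪-basis $\mathcal B$ with an auxiliary distributive relation $\prec$ such that:

(i) every $q\in\mathcal B$ is the union of the sets $p\prec q$;

(ii) if $p_0\succ p_1\succ\cdots$, then every open cover of $p_0$ has a finite subfamily covering some $p_n$.

**Theorem D.** Separated distributive ≺-semilattices are dual to complete ∪-bases of sober spaces. More precisely:

1. The map $p\mapsto\widehat S_p$ is an order embedding if and only if $S$ is separated. It then carries $(S,\prec)$ onto a complete ∪-basis of $\widehat S$.
2. A complete ∪-basis $\mathcal B$ of a sober space $X$ is separated, and $x\mapsto\mathcal B_x=\{p\in\mathcal B:x\in p\}$ is a homeomorphism $X\to\widehat{\mathcal B}$. In particular, $X$ is LCS-complete.
3. If the relation of a complete ∪-basis preserves joins, then it interpolates if and only if it equals $\Subset$.

*Proof.* 1. If $S$ is separated and $p\not\le q$, there is a descending sequence from $p$ with no term below $q$. Lemma 5 gives $\widehat S_p\not\subseteq\widehat S_q$. Conversely, a point of $\widehat S_p\setminus\widehat S_q$ contains some $r\prec p$, and then $r\not\le q$. Property (i) is roundness, and (ii) follows from Lemma 5.

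2. By (i), $\mathcal B$ is separated and each $\mathcal B_x$ is a point. Let $P$ be any point. Suppose that some $p\in P$ is covered by a family of members of $\mathcal B$. Apply (ii) to a descending sequence in $P$ starting at $p$. By primeness, some member of the family belongs to $P$.

Thus $P$ generates a completely prime filter of open sets. Sobriety gives $P=\mathcal B_x$ for a unique $x$. The resulting bijection maps each $p$ onto $\widehat{\mathcal B}_p$, so it is a homeomorphism.

3. By (i) and preservation of joins, $p\Subset q$ implies $p\prec q$. If $\prec$ interpolates and $p\prec q$, there is a descending sequence from $q$ whose terms all contain $p$. Then (ii) gives $p\Subset q$. Conversely, if $\prec$ equals $\Subset$, then (i) says that the space is core compact. In that case $\Subset$ interpolates on every ∪-basis [1, Proposition 2.6]. ∎

Interpolation and approximation together imply separatedness. Also, every ∪-basis of a locally compact sober space is complete under $\Subset$, distributivity being [1, Proposition 2.2]. So Bice's theorem is the interpolative, join-preserving case of Theorem D.

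## 5. Examples and limitations

**Transitive relations.** Let $<$ be a transitive relation on a set $T$ of any size. Let $S(T)$ consist of the finite unions of sets ${\downarrow}a=\{b:b<a\text{ or }b=a\}$. Put $p\prec q$ if each element of $p$ is $<$ some element of $q$.

This relation is auxiliary. It is distributive because, when $p\prec s\cup t$, the generators of $p$ can be divided between $s$ and $t$. Through $P\mapsto\{a:{\downarrow}a\in P\}$, the points correspond to the *filters* of $T$: the nonempty up-sets in which any two elements have a common $<$-lower bound. For countable $T$ these are the spaces of [3], with the order reversed.

For example, take $T=\lambda^{<\omega}$, where $\lambda$ is infinite and $b<a$ means that $b$ properly extends $a$. Then $S(T)$ is separated, and its spectrum is the nowhere locally compact space $\lambda^\omega$. So Theorem D is also a strict extension of Bice's theorem.

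For a locally compact sober space, every ∪-basis can be made complete. The next proposition shows that this does not persist.

**Proposition 6.**

1. If the whole topology of a regular space $X$ can be made into a complete ∪-basis, then $X$ is locally compact.
2. If there is a nonmeagre set of reals of size $\aleph_1$, as under the continuum hypothesis, then some LCS-complete space has no complete ∪-basis.

*Proof.* 1. Given $x$, choose $x\in p'\prec p\prec X$ and a closed neighbourhood $C\subseteq p'$ of $x$. For any open $t\supseteq C$, distributivity applied to $p\prec(X\setminus C)\cup t$ gives $t'\prec t$ with $C\subseteq t'$. Start from the union of an open cover of $C$ and iterate. Property (ii) then gives a finite subcover. Thus $C$ is compact, and the regular space $X$ is locally compact.

2. The example adapts an idea of Debs [5] on stationary strategies. Let $\{r_\alpha:\alpha<\omega_1\}\subseteq2^\omega$ be nonmeagre and contain no eventually zero sequence. Give $[0,\omega_1]$ the topology generated by the intervals $(\alpha,\omega_1]$, and put
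$$X=\{(\delta,r)\in[0,\omega_1]\times2^\omega:\ r\ne r_\alpha\text{ for all }\alpha<\delta\}.$$
Write $[s]$ for the cylinder of a finite binary sequence $s$.

*The space $X$ is LCS-complete.* Fix surjections $e_\alpha:\omega\to\alpha+1$. Let $T$ consist of the triples $(F,n,s)$, with $F\subseteq\omega_1$ finite, $n\in\omega$ and $s\in2^{<\omega}$, such that each $\alpha\in F$ satisfies $r_\alpha\notin[s]$ and $\{e_\alpha(i):i<n\}\subseteq F$. Put $(F',n',s')<(F,n,s)$ if $F'\supseteq F$, $n'>n$ and $s'\supsetneq s$.

By König's lemma, the closure of a finite set under the maps $\alpha\mapsto e_\alpha(i)$, $i<n$, is finite. Hence each $(\delta,r)\in X$ gives a filter $\{(F,n,s)\in T:F\subseteq\delta,\ s\subset r\}$. Every filter has this form, with $\delta$ the union of its sets $F$ and $r$ the union of its sequences $s$. This bijection is a homeomorphism $X\cong\widehat{S(T)}$, so Theorem A applies.

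*The space $X$ has no complete ∪-basis.* Suppose it has one. The set $U(\alpha,s)=X\cap\big((\alpha,\omega_1]\times[s]\big)$ contains $(\omega_1,s0^\omega)$. So there are members $p(\alpha,s)\prec q(\alpha,s)$ of the basis, a countable ordinal $\beta(\alpha,s)$, and a sequence $t(\alpha,s)\supsetneq s$ with
$$U\big(\beta(\alpha,s),t(\alpha,s)\big)\subseteq p(\alpha,s)\prec q(\alpha,s)\subseteq U(\alpha,s).$$

For each $s$, fix $t(s)$ that equals $t(\alpha,s)$ for uncountably many $\alpha$. The reals extending $t(s)$ for infinitely many $s$ form a dense $G_\delta$ set, which contains some $r_\gamma$. Choose
$$s_0\subsetneq t(s_0)\subseteq s_1\subsetneq t(s_1)\subseteq\cdots\subset r_\gamma .$$
Then choose $\alpha_0\ge\gamma$ and $\alpha_{n+1}\ge\beta(\alpha_n,s_n)$, with $t(\alpha_n,s_n)=t(s_n)$ for all $n$.

The nonempty sets $q_n=q(\alpha_n,s_n)$ satisfy $q_{n+1}\prec q_n$. No point of $q_0$ has second coordinate $r_\gamma$. Hence the increasing open sets $O_k=\{(\delta,r)\in X:r\notin[s_k]\}$ cover $q_0$. But no $O_k$ contains any $q_n$, because it misses $q_{\max(n,k)}$. This contradicts (ii). ∎
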